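\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,xspace}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{algo}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\conv}{\textsc{Conveyor}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Nearly Tight Deterministic Bounds for\\ Non-Clairvoyant Scheduling with Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study non-clairvoyant scheduling in the kill-and-restart model. The processing time of a job is unknown until the job completes, and an interrupted job loses all its progress. The objective is the total weighted completion time. On a single machine, the best competitive ratio of a deterministic algorithm was known to lie between $3$ and $1+3\sqrt3\approx 6.196$. We show that it is strictly greater than $5$ and less than $5.285$. For unit weights, our upper bound holds on any number of identical machines, where the previous deterministic bound was $9.899$. Both bounds come from treating a trial run as a test with two extreme outcomes, as in the adversarial model of scheduling with testing. The exact ratio remains open.
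\end{abstract}

\section{Introduction}

Scheduling decisions often have to be made before the processing times of the jobs are known. In the non-clairvoyant model, the scheduler learns a processing time only when the job ends. The usual remedy is to share the machine among all jobs, but this requires that an interrupted job can be resumed for free. If an interruption destroys the work done so far, the scheduler faces a trade-off between exploration and exploitation. A trial run may finish a short job early. If it does not, its time is lost for every job that is waiting.

In this paper we study this trade-off for deterministic algorithms. We are given $n$ jobs with known weights and unknown processing times. The algorithm may \emph{kill} the running job at any moment, and a killed job must later be restarted from its beginning. The goal is to minimize the weighted sum of completion times. We compare the algorithm with an optimal schedule that knows all processing times.

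This problem was introduced by J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode~\cite{JSSW}. They proved a lower bound of $3$ and an upper bound of $1+3\sqrt3$ on the deterministic competitive ratio, which leaves a gap of a factor of more than two. We reduce this factor to less than $1.06$.

\subsection{Motivation and applications}

Restarts are the natural form of preemption whenever the state of a job cannot be kept. A first example is a batch system without checkpoints, which runs each job under a time limit and resubmits it with a larger limit if it times out. The question is how these limits should grow.

A second example is inference with large language models. The length of a response is unknown in advance, and a request that is evicted from memory may have to be computed again. Recent non-clairvoyant algorithms for this setting use geometrically growing limits~\cite{FYZ}. The problem studied here is the basic case in which only one job fits at a time.

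\subsection{Our contribution}

Our starting point is the adversarial model of scheduling with testing of D\"urr, Erlebach, Megow and Mei\ss ner~\cite{DEMM}. Their analysis pushes every unknown processing time to an extreme value, so that a test has only two outcomes, \emph{short} and \emph{long}. A worst case is then described by the fractions of these outcomes and by their order. In their deterministic lower bound, the first jobs that the algorithm tests are long and the later ones are short, no matter which jobs they are.

We apply this idea to trial runs. A run has the long outcome if it reaches its limit. It has the short outcome if the job ends as soon as it exceeds its longest earlier run. The new difficulty is that a job can be tested many times, at limits chosen by the algorithm, so that the worst case extends over unboundedly many scales.

\begin{table}[tb]
\begin{center}
\begin{tabular}{l|ll|ll}
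 & \multicolumn{2}{l|}{lower bounds} & \multicolumn{2}{l}{upper bounds}\\
 & \cite{JSSW} & this paper & \cite{JSSW} & this paper\\ \hline
one machine, arbitrary weights & 3 & $>5$ (Thm~\ref{thm:lb}) & 6.197 & 5.285 (Thm~\ref{thm:ub})\\
$m$ machines, unit weights & 3* & $>5$* (Thm~\ref{thm:lb}) & 9.899 & 5.285 (Thm~\ref{thm:par})
\end{tabular}
\end{center}
\caption{Deterministic competitive ratios. The bounds marked * are proved for $m=1$.}
\label{tab:results}
\end{table}

Our results are listed in Table~\ref{tab:results}. We first give a $5.285$-competitive algorithm, \conv. The algorithm of~\cite{JSSW} works in rounds with a common limit per unit of weight. \conv raises this limit a little after every failure, at a rate inversely proportional to the remaining weight. It records a completed job as a mixture of the two extreme outcomes. This reduces its analysis to an inequality about a continuous queue, with no loss for weights or for small numbers of jobs. With unit weights, the same sequence of runs can be carried out on parallel machines.

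We then show that no deterministic algorithm is $(5+\eps)$-competitive, for some constant $\eps>0$. Our adversary also passes from long outcomes to short ones, but gradually. The value $5$ appears at the bottleneck of this passage, where the two outcomes are equally likely. One might therefore expect $5$ to be the optimal ratio. A second order analysis shows that the adversary gets through the bottleneck with a margin if it hides one coin toss from the algorithm.

We do not determine the exact ratio. The constant $\eps$ given by our proof is very small, and we do not compute it.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:alg} contains the algorithms for one machine and for parallel machines. Section~\ref{sec:lb} proves the lower bound.

\subsection{Related work}

With free preemption, Round Robin is $2$-competitive for the sum of completion times, and this is optimal~\cite{MPT}. The same ratio is attainable with weights~\cite{KC}. Restarts were introduced by Shmoys, Wein and Williamson~\cite{SWW} for the makespan.

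The closest earlier work is~\cite{JSSW}. Its $b$-scaling algorithm runs every unfinished job $j$ for time $w_jb^q$ in round $q$. The exact ratio of this algorithm is $1+2b^{3/2}/(b-1)$, which is smallest for $b=3$. That paper also gives a randomized variant with ratio below $3.032$, treats release dates and parallel machines, and points out the resemblance to scheduling with testing and to the cow-path problem~\cite{BCR}. To our knowledge, its deterministic bounds had not been improved. A recent paper on lossy preemption~\cite{Lossy} obtains a ratio of about $4.547$ with restarts on identical machines. By Theorem~\ref{thm:lb}, such a value is out of reach for deterministic algorithms when $m=1$.

In scheduling with testing~\cite{DEMM,DEL}, a job is tested at most once and the test reveals its processing time. Rozho\v{n}~\cite{Roz} determined optimal asymptotic ratios for several such models, using fluid relaxations and thresholds that depend on the history. Both devices also appear here. Our treatment of the hidden coin toss, by a linear term of mean zero, is the classical multiplier for non-anticipativity in stochastic programming~\cite{RW}.

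\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
There are $m$ identical machines and $n$ jobs, all available at time $0$. Job $j$ has a known weight $w_j>0$ and an unknown processing time $p_j>0$. A machine runs at most one job at a time, and a job runs on at most one machine at a time. The completion time $C_j$ is the first moment at which $j$ has run for $p_j$ time units without interruption. We minimize $\sum_j w_jC_j$. Except in Section~\ref{sec:par}, we have $m=1$.

\paragraph{Probes.}
On one machine, nothing is learned during a run until the job completes. Hence a deterministic algorithm fixes a \emph{limit} $y\in(0,\infty]$ when the run starts. Following~\cite{JSSW}, we call such a run a \emph{probe}. It \emph{succeeds} and takes time $p_j$ if $p_j\le y$. Otherwise it \emph{fails} and takes time $y$. If the unfinished jobs have total weight $N$, a probe adds $N$ times its duration to the objective.

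\paragraph{Very short jobs.}
A constant ratio requires either a known lower bound on the processing times or infinitely many probes near time $0$; see~\cite{JSSW}. We assume that the algorithm is told a number $x_0>0$ with $p_j\ge x_0w_j$ for all $j$. The ratio must not depend on $x_0$. Our results also hold under the other convention. The lower bound simply ignores all short probes, and the analysis of \conv already pays for an infinite past.

\paragraph{The optimal offline solution.}
Let
\[
P=\sum_j w_jp_j,\qquad F=\frac12\sum_{i,j}\min\{w_jp_i,\,w_ip_j\},
\]
where the second sum ranges over all ordered pairs, including $i=j$. By Smith's rule~\cite{Smith} and the bound of Eastman, Even and Isaacs~\cite{EEI}, the optimal cost satisfies
\begin{equation}\label{eq:opt}
\OPT\ge \frac Fm+\frac P2,\qquad\text{with equality for } m=1.
\end{equation}

\paragraph{Performance analysis.}
We write $\ALG$ for the cost of the algorithm. It is \emph{$\rho$-competitive} if $\ALG\le\rho\cdot\OPT$ on every instance.

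\section{Deterministic Algorithms}\label{sec:alg}

\subsection{Algorithm \conv}

We fix the constants
\[
s=\frac{11}{6},\qquad \lambda=\frac{4s\ln s}{s+1}\approx1.569,\qquad R=\frac{s(s+1)}{2\ln s}<4.285.
\]
The algorithm maintains a \emph{queue}, which is an interval $[f,k]$ with \emph{front} $f$, \emph{back} $k$ and length $N=k-f$. It also maintains an increasing function $x$ on $(-\infty,k]$. The \emph{volume} of a set is the integral of $x$ over it. Initially $k=0$, $N=\sum_jw_j$ and $x(u)=x_0e^{\lambda u/N}$. The queue changes by two kinds of moves, which correspond to the long and the short outcome.
\begin{itemize}
\item A \emph{transfer} of length $d$ increases both $f$ and $k$ by $d$. It extends $x$ by $x(k+v)=x(k)e^{\lambda v/N}$ for $0\le v\le d$, where $k$ is the old back. Its \emph{duration} is the volume of the part added at the back.
\item A \emph{removal} of length $d$ increases only $f$ by $d$. Its \emph{duration} is the volume of the part removed at the front.
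\end{itemize}

\begin{algo}[\conv]
Divide the initial queue into intervals, called blocks, with one block of length $w_j$ for each job $j$. Repeat the following until the queue is empty. If the front block is a ghost, remove it. Otherwise it belongs to an unfinished job $j$. Probe $j$ with a limit equal to the duration of a transfer of length $w_j$.
\begin{itemize}
\item If the probe fails, make this transfer. The added part is the new block of $j$.
\item If it succeeds, choose $d\in[0,w_j]$ such that a transfer of length $d$ followed by a removal of length $w_j-d$ has total duration $p_j$, and make these two moves. The added part is a ghost block.
\end{itemize}
\end{algo}

The block of an unfinished job $j$ has volume at most $p_j$. This holds initially by the choice of $x_0$, and later because the volume is the limit of a failed probe. So in the successful case the total duration is at most $p_j$ for $d=0$ and at least $p_j$ for $d=w_j$, and a suitable $d$ exists by continuity. The limits of each job grow at least geometrically, so the algorithm terminates. Let $u^*$ be the final position of the front and the back.

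For the analysis, we regard the initial queue as the result of a transfer that has been going on since position $-\infty$. Let $\cT$ and $\cR$ be the sets of positions that the front passes during transfers and during removals. They partition $(-\infty,u^*)$. For a position $u$, let
\begin{itemize}
\item $\sigma(u)$ be the length of the queue when the front is at $u$,
\item $\nu(u)$ be the length of the queue when the back moves past $u$,
\item $y(u)=x(u+\sigma(u))$ and $V(u)=\int_u^{u+\sigma(u)}x$.
\end{itemize}
We ignore the finitely many positions at which the back rests. The function $\nu$ is positive and non-increasing, and $x'=\lambda x/\nu$. The function $\sigma$ is continuous, with slope $0$ on $\cT$ and slope $-1$ on $\cR$, and $\sigma(u^*)=0$. Integrals without a range are over $(-\infty,u^*)$. They converge because $x$ decays exponentially at $-\infty$. Weighting the duration of the moves by the current length of the queue gives the costs of transfers and of removals,
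\[
W=\int_{\cT}\sigma y=\int\nu x,\qquad Z=\int_{\cR}\sigma x.
\]

We first reduce the analysis to these two quantities.

\begin{lemma}\label{lem:reduce}
$\ALG\le P+W+Z$ and $Z\le F$.
\end{lemma}
\begin{proof}
Let $\cR_j\subseteq\cR$ consist of the part removed when $j$ completes, together with the ghost created at that step. These sets partition $\cR$. By construction, $\cR_j$ has length $w_j$ and volume $p_j$.

Consider a clock that starts at $0$ with the first probe and advances by the duration of each move. The moves made for a probe take exactly as long as the probe, and ghosts take no real time. Thus the clock is never behind real time. Every point of $\cR_j$ is therefore removed at clock time at least $C_j-p_j$. The integral of the removal times over $\cR$ equals the integral of $N$ over clock time, which is at most $W+Z$. Hence $\sum_jw_j(C_j-p_j)\le W+Z$.

Next, $\sigma(u)$ is the length of $\cR\cap[u,u^*]$, and $x$ is increasing. Hence
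\[
Z=\frac12\sum_{i,j}\int_{\cR_i}\int_{\cR_j}\min\{x(u),x(v)\}\,dv\,du\le\frac12\sum_{i,j}\min\{w_jp_i,\,w_ip_j\}=F.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ident}
The following identities hold:
\[
\int\frac{\sigma^2x}{\nu}=\frac{2Z}{\lambda},\qquad
\int_{\cR}\sigma y=\frac{\lambda W}{2},\qquad
\int V=W,\qquad
\int_{\cT}V=\int\sigma x.
\]
\end{lemma}
\begin{proof}
The functions $\sigma^2x$ and $\sigma^2y$ vanish at $-\infty$ and at $u^*$, so their derivatives integrate to zero. The derivative of $\sigma^2x$ is $\lambda\sigma^2x/\nu$ on $\cT$ and $\lambda\sigma^2x/\nu-2\sigma x$ on $\cR$. This gives the first identity. The derivative of $\sigma^2y$ is $\lambda\sigma y$ on $\cT$ and $-2\sigma y$ on $\cR$. This gives the second.

A position $u$ lies in the queue while the front moves from $u-\nu(u)$ to $u$. Exchanging the order of integration gives $\int V=\int\nu x=W$. During the same period the back moves from $u$ to $u+\sigma(u)$, and it moves only during transfers. So $\cT\cap[u-\nu(u),u]$ has length $\sigma(u)$, and the same exchange gives the last identity.
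\end{proof}

\begin{lemma}\label{lem:waste}
$W\le RZ$.
\end{lemma}
\begin{proof}
Put $\zeta=2Z/(\lambda W)$. By Lemma~\ref{lem:ident} and the Cauchy--Schwarz inequality,
\[
\int_{\cT}V=\int\sigma x\le\Big(\int\nu x\Big)^{1/2}\Big(\int\frac{\sigma^2x}{\nu}\Big)^{1/2}=W\sqrt\zeta .
\]
The function $\ln x$ is convex, since its derivative $\lambda/\nu$ is non-decreasing. Therefore $V\le\sigma\int_0^1x^\theta y^{1-\theta}\,d\theta$ at every position. By H\"older's inequality and Lemma~\ref{lem:ident},
\[
\int_{\cR}V\le\int_0^1\Big(\int_{\cR}\sigma x\Big)^{\theta}\Big(\int_{\cR}\sigma y\Big)^{1-\theta}d\theta=\frac{\lambda W}{2}\int_0^1\zeta^\theta\,d\theta .
\]
The two left-hand sides add up to $W$, so
\[
1\le\sqrt\zeta+\frac\lambda2\int_0^1\zeta^\theta\,d\theta .
\]
The right-hand side is strictly increasing in $\zeta$. At $\zeta=s^{-2}$ it equals $\frac1s+\frac{\lambda(1-s^{-2})}{4\ln s}=1$. Hence $\zeta\ge s^{-2}$, that is, $W\le 2s^2Z/\lambda=RZ$.
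\end{proof}

\begin{theorem}\label{thm:ub}
\conv has competitive ratio at most $1+R<5.285$ for minimizing the total weighted completion time on a single machine.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:reduce} and~\ref{lem:waste} give
\begin{equation}\label{eq:single}
\ALG\le P+(1+R)F .
\end{equation}
Since $1+R\ge2$, this is at most $(1+R)(F+P/2)=(1+R)\,\OPT$.
\end{proof}

\subsection{Parallel machines}\label{sec:par}

Now let all weights be $1$, and let there be $m<n$ machines. (For $n\le m$ the problem is trivial.) Let $\tau_i$ be the limit of the $i$-th probe that \conv would make on one machine. This limit depends on the outcomes of all earlier probes, some of which may still be running. We will see that it is nevertheless known in time.

\begin{algo}[\textsc{Parallel Conveyor}]
Keep the waiting jobs in a list, initially in the order of their blocks. A free machine starts the first job of the list. The $i$-th run is killed when its length reaches $\tau_i$, and its job joins the end of the list. Simultaneous events are handled in the order of the runs. Once at most $m$ jobs are unfinished, no run is killed any more.
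\end{algo}

\begin{lemma}\label{lem:par}
The algorithm can be executed non-clairvoyantly, and its $i$-th run is of the same job as the $i$-th probe of \conv.
\end{lemma}
\begin{proof}
With unit weights the limit is $x(k)\frac N\lambda(e^{\lambda/N}-1)$. As $x(k)$ never decreases and $N$ never increases, we have $\tau_1\le\tau_2\le\cdots$. Let $t_1\le t_2\le\cdots$ be the start times of the runs. Then the deadlines $t_i+\tau_i$ are non-decreasing as well.

We use induction on $i$, for as long as runs are being killed. All runs before the $i$-th have ended by time $t_i+\tau_i$. So the algorithm can let the $i$-th run continue until these outcomes are known, and can then compute $\tau_i$ without missing the deadline. Moreover, killed jobs join the list in the order of their runs. Hence the jobs are started in the initial order, followed by the jobs of the failed probes in the order of these probes. This is also the order used by \conv.
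\end{proof}

\begin{theorem}\label{thm:par}
For every $m$, \textsc{Parallel Conveyor} has competitive ratio at most $1+R<5.285$ for minimizing the sum of completion times on $m$ identical machines.
\end{theorem}
\begin{proof}
Let $C_j^1$ be the completion time of $j$ under \conv on one machine, and let the last run of $j$ on $m$ machines be the $i$-th run. No run starts after the moment at which at most $m$ jobs remain. So before time $t_i$ no machine is idle, and no run has lasted longer than the corresponding probe of \conv. Thus $mt_i$ is at most the start time of the $i$-th probe of \conv, which is at most $C_j^1-p_j$. By~\eqref{eq:single} and~\eqref{eq:opt},
\[
\sum_jC_j\le P+\frac1m\sum_j(C_j^1-p_j)\le P+(1+R)\frac Fm\le(1+R)\,\OPT.\qedhere
\]
\end{proof}

If infinitely many probes near time $0$ are allowed in place of $x_0$, the probes of the infinite past are dealt to the machines cyclically, and the same proof applies.

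\section{Deterministic Lower Bound}\label{sec:lb}

In this section there is one machine, all weights are $1$, and the algorithm knows that all processing times exceed $1$. The notation is independent of Section~\ref{sec:alg}.

\subsection{The adversary}

The adversary is described by a \emph{profile}, a bounded measurable function $g\colon(0,\infty)\to[0,\infty)$. While a mass $\nu$ of jobs is unfinished, it lets $g(\nu)$ probes fail per completion on average. For $t\ge0$ we define $A(t)$ and $\sigma(t)$ by
\begin{equation}\label{eq:Asigma}
A(t)=\int_0^t\nu g(\nu)\,d\nu,\qquad \sigma(t)=\int_{\sigma(t)}^tg(\nu)\,d\nu .
\end{equation}
The second equation has a unique solution in $[0,t]$.

These quantities have the following informal meaning. Fix a level $z$. Suppose that the algorithm probes the jobs in turn, and that its limits exceed $z$ from the moment at which mass $t$ remains. Then a mass $\sigma(t)$ of jobs turns out to be longer than $z$. The level contributes $\sigma(t)^2/2$ to $\OPT$ and $A(t)+\sigma(t)^2/2$ to $\ALG$. For constant $g$ the ratio of the two is $1+(1+g)^2/g$. This is at least $5$, with equality only for $g=1$. The adversary has to begin with a large $g$ and end with $g=0$, so it has to cross the value $1$. It will do so along one of two profiles, chosen at random.

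\begin{proposition}\label{prop:profiles}
There are $\eps\in(0,\frac12]$, $\nu_0\in(0,1)$, a smooth function $\ell$ with compact support in $(1,2)$ and $|\ell''|\le1$, and two profiles $g_+,g_-$ with the following properties.
\begin{enumerate}
\item[(P1)] Each profile vanishes on $(0,\nu_0)$. On $[\nu_0,\infty)$ it is Lipschitz with values in $[\frac19,7]$.
\item[(P2)] The profiles agree on $[1,\infty)$. They are equal to a constant at least $1$ on $[1,2]$, and they are at least $6$ for all large $\nu$.
\item[(P3)] $\big(g_\pm(\nu)-g_\pm(S)\big)\operatorname{sgn}(\nu-S)\ge-|\nu-S|/(20S)$ for all $S\ge\nu_0$ and $\nu>0$.
\item[(P4)] $\frac{4+\eps}{2}\,\sigma_\pm(t)^2-A_\pm(t)\le\pm\ell(t)$ for all $t\ge0$, where $\sigma_\pm,A_\pm$ are given by~\eqref{eq:Asigma} for $g_\pm$.
\end{enumerate}
\end{proposition}

We prove the proposition in Section~\ref{sec:construct}. Fix an integer $\Lambda\ge2$ such that $g_\pm\ge6$ on $[\Lambda/4,\infty)$, and a small $\mu>0$. The instance has $n=\Lambda M$ jobs, where $M$ is a large integer.

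The \emph{floor} $x_j$ of job $j$ is the maximum of $1$ and the limits of its failed probes so far. A probe whose limit is at most the floor is certain to fail, and we treat it as idle time. From now on, ``probe'' refers to the other probes. \emph{Stage} $N$ is the period in which exactly $N$ jobs are unfinished.

The adversary picks a sign $\chi\in\{+,-\}$ uniformly at random and puts $g_N=g_\chi(N/M)$. In stage $N$, it lets each probe fail independently with probability $g_N/(1+g_N)$. The only exception is that after $M$ failures in one stage, the next probe is \emph{forced} to succeed. When a probe of job $j$ with limit $y$ succeeds, the adversary sets $p_j=\min\{y,(1+\mu)x_j\}$. This value exceeds $x_j$, so it is consistent with all earlier answers.

Consider a deterministic algorithm with competitive ratio below $6$. It always makes a further probe while some job is unfinished. For large $M$, it never uses the limit $\infty$ in a stage $N\ge\nu_0M$, since making that job huge would give a ratio close to $N$. So the adversary is well defined. It has finitely many possible sequences of answers, and each of them defines an instance on which the algorithm receives exactly these answers.

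We split both costs by levels. For a level $z\ge0$, a probe of job $j$ with limit $y$ is \emph{high} if $x_j>z$, and \emph{lifting} if $x_j\le z<y$. Let $S_z$ be the number of jobs whose final floor exceeds $z$. Let $K_z$ be the sum of the stage numbers $N$ over all high probes and all failed lifting probes. A failed probe takes time $y$, and a successful probe takes time at least $x_j$. Also $\OPT=\sum_{i\le j}\min\{p_i,p_j\}$. Therefore
\begin{equation}\label{eq:levels}
\ALG\ge\int_0^\infty K_z\,dz,\qquad \OPT\le(1+\mu)\int_0^\infty\frac{S_z(S_z+1)}{2}\,dz .
\end{equation}

\subsection{The cost of a single level}

We first treat a continuous version of one level. The functions $a$ and $h$ below record which completions come from lifting probes and which from high probes. The proof compares an arbitrary behavior with the one-parameter behavior described after~\eqref{eq:Asigma}.

\begin{lemma}\label{lem:fluid}
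Let $g=g_\pm$. Let $a,h\ge0$ be measurable functions on $(0,\infty)$ with bounded support and $u:=a+h\le1$. Let $0\le S\le\min\{\int ag,\int h\}$ and $K=\int\nu\,(ug+h)\,d\nu$. Then
\[
\frac{5+\eps}{2}\,S^2-K\le\pm\int u\,\ell' .
\]
\end{lemma}
\begin{proof}
Choose $t$ with $\int_S^tg=S$, so that $\sigma(t)=S$. If $S=0$, take $t=0$ and read $g(0)$ as $0$. Write $I_r$ for the indicator function of $(0,r)$, and put
\[
\Delta_0=\int(u-I_t)g,\qquad \Delta_1=\int|u-I_t|\,|\nu-t|\,g,\qquad \Delta_2=\int|h-I_S|\,|\nu-S| .
\]
The function $u-I_t$ is zero or has the sign of $\nu-t$, and likewise for $h-I_S$ and $\nu-S$. Hence
\[
K-A(t)-\frac{S^2}{2}=\int(u-I_t)\nu g+\int(h-I_S)\nu=\Delta_1+t\Delta_0+\Delta_2+S\Big(\int h-S\Big).
\]
We have $\int I_tg=S+\int I_Sg$, $\int ag\ge S$ and $\int h\ge S$. It follows that
\[
\Delta_0\ge\int(h-I_S)g\ge\int(h-I_S)\big(g-g(S)\big).
\]
If $S<\nu_0$, the last integrand is non-negative by (P1). If $S\ge\nu_0$, then $t\le10S$ by (P1), and (P3) gives $t\Delta_0\ge-\Delta_2/2$. In both cases $t\Delta_0+\Delta_2\ge t|\Delta_0|$, and so
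\begin{equation}\label{eq:slack}
K\ge A(t)+\frac{S^2}{2}+\Delta_1+t|\Delta_0| .
\end{equation}

Let $\omega=\ell'/g$ on $[1,2]$ and $\omega=0$ elsewhere. By (P2) and $|\ell''|\le1$, this function is $1$-Lipschitz, and in particular $|\omega(t)|\le t$. Thus
\[
\Big|\int u\ell'-\ell(t)\Big|=\Big|\int(u-I_t)\,g\,\big(\omega-\omega(t)\big)+\omega(t)\Delta_0\Big|\le\Delta_1+t|\Delta_0| .
\]
Together with~\eqref{eq:slack} and (P4), this gives
\[
\frac{5+\eps}{2}S^2-K\le\pm\ell(t)-\Delta_1-t|\Delta_0|\le\pm\int u\ell'.\qedhere
\]
\end{proof}

In the discrete process, an additive error at each level is not acceptable, because the algorithm chooses the range of the levels. The next lemma has no such error.

\begin{lemma}\label{lem:discrete}
If $M$ is large enough, then for every algorithm as above and every $z\ge0$,
\[
\E[K_z]\ge\Big(5+\frac\eps2\Big)\,\E\Big[\frac{S_z(S_z+1)}{2}\Big].
\]
\end{lemma}
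\begin{proof}
Write $\rho=5+\eps$ and $\rho'=5+\eps/2$. If $z<1$, then $S_z=n$ and all probes are high. Each stage $N\ge n/4$ has at least $7-o(1)$ probes in expectation. So $\E[K_z]\ge(7\cdot\frac{15}{16}-o(1))\,n^2/2$, which suffices.

Now let $z\ge1$. We call a failed lifting probe a \emph{lift}. There are exactly $S_z$ lifts, and each adds at least $\nu_0M$ to $K_z$. Let $D=\lceil\eps\nu_0M/100\rceil$, so that $6(D+1)\le\eps\nu_0M/12$ for large $M$. If $S_z<D$, then $K_z\ge\nu_0MS_z\ge\rho'S_z(S_z+1)/2$.

It remains to consider the event that a $D$-th lift occurs. We condition on an arbitrary history that ends with this lift. Let $S'$ be the number of later lifts, and let $K'$ be the later part of $K_z$. Then
\[
K_z\ge D\nu_0M+K',\qquad K'\ge\nu_0MS',\qquad \frac{S_z(S_z+1)}2\le\frac{S'^2}{2}+(D+1)S'+D^2 .
\]
We have $\rho'(D+1)S'\le\frac{\eps}{12}K'\le(1-\rho'/\rho)K'$ and $\rho'D^2\le D\nu_0M/2$. Hence
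\begin{equation}\label{eq:after}
K_z-\rho'\,\frac{S_z(S_z+1)}{2}\ge\frac{D\nu_0M}{2}+\frac{\rho'}{\rho}\Big(K'-\frac\rho2S'^2\Big).
\end{equation}
The first term on the right has order $M^2$. So it suffices to prove $\E[K'-\rho S'^2/2]\ge-O(M^{3/2})$. Here and below, expectations are conditional on the history, and the implied constants do not depend on the history, on $z$ or on the algorithm.

On the interval $(\frac{N-1}{M},\frac NM]$, put $a=1$ if the successful probe of stage $N$ comes after the history and is lifting. Put $h=1$ if it comes after the history and is high. Everywhere else these functions are $0$. Every lifted job completes in a high probe, so $S'\le M\int h$.

Given $\chi$ and the past, the quantity $\mathbf 1[\text{fails}]-g_N\mathbf 1[\text{succeeds}]$ has mean zero for every probe that is not forced, and it is bounded by $7$. The expected number of probes is at most $8n$. The expected number of forced probes is at most $1+n(7/8)^M$. Sum this quantity over the later lifting probes. Also sum $N$ times this quantity over the later probes that are lifting or high. Apart from the forced probes, the two sums are martingales with variances $O(M)$ and $O(M^3)$. Replacing sums over stages by integrals costs only $O(1)$ and $O(M)$, by (P1). Therefore, with $u=a+h$ and $K=\int\nu(ug_\chi+h)$,
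\[
\E\Big|S'-M\int ag_\chi\Big|=O(M^{1/2}),\qquad \E\,\big|K'-M^2K\big|=O(M^{3/2}).
\]
Put $S=\min\{\int ag_\chi,\int h\}$. Since $S'\le n$ and $S\le\Lambda$, we get $\E[S'^2]\le M^2\E[S^2]+O(M^{3/2})$. Lemma~\ref{lem:fluid} now yields
\[
\E\Big[K'-\frac\rho2S'^2\Big]\ge-M^2\,\E\Big[\chi\int u\ell'\Big]-O(M^{3/2}),
\]
where we read $\chi$ as $\pm1$. The integral $\int u\ell'$ depends only on the stages $N>M$. If the history ends in a stage $N\le M$, the integral is zero. Otherwise, by (P2), the history and all stages $N>M$ are independent of $\chi$. In both cases the expectation on the right is zero.
\end{proof}

\begin{theorem}\label{thm:lb}
There is a constant $\rho^*>5$ such that no deterministic algorithm has competitive ratio below $\rho^*$ for minimizing the sum of completion times on a single machine. This holds even if all processing times are known to exceed $1$.
\end{theorem}
\begin{proof}
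Let $\rho^*=5+\eps/2$. For an algorithm with ratio below $6$, Lemma~\ref{lem:discrete} and~\eqref{eq:levels} give $\E[\ALG]\ge\rho^*\,\E[\OPT]/(1+\mu)$. Both expectations range over finitely many instances. So one of these instances has ratio at least $\rho^*/(1+\mu)$, and $\mu>0$ is arbitrary.
\end{proof}

\subsection{Construction of the profiles}\label{sec:construct}

It remains to prove Proposition~\ref{prop:profiles}. For a profile $g$, let $\pi(t)=2\sigma(t)^2-A(t)$. For a constant profile $g\equiv c$ we have
\begin{equation}\label{eq:const}
\frac{\pi(t)}{t^2}=-\frac{c\,(1-c)^2}{2(1+c)^2}.
\end{equation}
We first cross the value $1$ by a small perturbation of the constant profile, and then attach the two ends.

\subsubsection{Second order expansion}

For a function $\Gamma$ with $\Gamma(0)=0$ and bounded derivative, write $d(t)=\Gamma(t)-\Gamma(t/2)$ and define
\[
L\Gamma(t)=\int_0^t\Gamma-t\,\Gamma(t/2),\qquad Q[\Gamma](t)=\frac{d(t)^2}{2}-\frac t2\,\Gamma'(t/2)\,d(t).
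\]
Note that $L\Gamma=0$ if $\Gamma$ is linear, and that
\begin{equation}\label{eq:Lprime}
(L\Gamma)'(t)=d(t)-\frac t2\,\Gamma'(t/2).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $g=1+\Gamma'$ be a smooth profile, and suppose that $\beta=\sup_{[t/4,t]}(|\Gamma'|+t|\Gamma''|)\le\frac14$. Then $\pi(t)=L\Gamma(t)+Q[\Gamma](t)+O(\beta^3t^2)$, with an absolute constant.
\end{lemma}
\begin{proof}
Write $\sigma(t)=t/2+\xi$ and $d=d(t)$. Then~\eqref{eq:Asigma} reads $2\xi+\Gamma(t/2+\xi)-\Gamma(t/2)=d$. The left side has slope at least $7/4$ for $|\xi|\le t/4$, and $|d|\le\beta t/2$. So $|\xi|\le\beta t/3$, and Taylor's formula gives $\xi=d/2-\Gamma'(t/2)d/4+O(\beta^3t)$. Substitute this into $2\sigma(t)^2=t^2/2+2t\xi+2\xi^2$, and subtract $A(t)=t^2/2+t\Gamma(t)-\int_0^t\Gamma$.
\end{proof}

Call a smooth function $f$ on $(0,\infty)$ \emph{admissible} if it is constant on $[2,\infty)$ and $f^{(i)}(t)=O(t^{5/2-i})$ as $t\to0$, for every $i\ge0$. The next lemma solves $L\Gamma=f$, which is a renewal equation on a logarithmic scale.

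\begin{lemma}\label{lem:linear}
For every admissible $f$ there is a smooth function $\gamma$, depending linearly on $f$ and vanishing on $[1,\infty)$, such that $\Gamma(\nu)=\int_0^\nu\gamma$ satisfies $L\Gamma=f$. As $v\to0$ we have $\gamma(v)=\gamma_0+O(v^{1/2})$ and $\gamma^{(i)}(v)=O(v^{1/2-i})$ for $i\ge1$, where
\[
\gamma_0=-\frac{4}{2\ln2-1}\int_0^\infty\frac{f(t)}{t^3}\,dt .
\]
\end{lemma}
\begin{proof}
Put $\gamma=0$ on $[1,\infty)$, and solve the linear differential equation
\begin{equation}\label{eq:ode}
v\gamma'(v)=2\gamma(2v)-2\gamma(v)-2f''(2v)
\end{equation}
on $[\frac12,1]$, $[\frac14,\frac12]$, and so on. The solution is smooth. Integrating from $v=1$ gives
\begin{equation}\label{eq:renewal}
v\gamma(v)=\int_v^{2v}\gamma-f'(2v).
\end{equation}
Let $H(v)=\int_v^{2v}(\frac2r-\frac1v)\gamma(r)\,dr$. By~\eqref{eq:renewal} we have $H'(v)=f'(2v)/v^2$, and $H(1)=0$. An integration by parts shows that $H(v)=(2\ln2-1)\gamma_0+O(v^{1/2})$. Equation~\eqref{eq:renewal} can be rewritten as
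\[
\gamma(v)=\int_v^{2v}\Big(\frac2v-\frac2r\Big)\gamma(r)\,dr+H(v)-\frac{f'(2v)}{v}.
\]
The kernel in this integral is non-negative and has mass $2-2\ln2$. Subtracting $\gamma_0$, we obtain for $v\le1$
\[
\frac{|\gamma(v)-\gamma_0|}{\sqrt v}\le\sqrt2\,(2-2\ln2)\sup_{v\le r\le2v}\frac{|\gamma(r)-\gamma_0|}{\sqrt r}+O(1).
\]
Since $\sqrt2\,(2-2\ln2)<1$, the supremum of the left side over $[v_1,2]$ is bounded independently of $v_1>0$. The bounds on the derivatives follow by differentiating~\eqref{eq:ode}. Finally, \eqref{eq:renewal} and~\eqref{eq:Lprime} say that $(L\Gamma)'=f'$, and both $L\Gamma$ and $f$ tend to $0$ at $0$.
\end{proof}

\subsubsection{Crossing the value 1}

The smooth functions with compact support in $(1,2)$ are admissible and form a space of infinite dimension. So we can choose a non-zero function $\ell_0$ among them whose solution in Lemma~\ref{lem:linear} satisfies the two linear conditions $\gamma_0=0$ and $\Gamma(1)=0$. We call this solution $\phi$. Thus
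\[
L\phi=\ell_0,\qquad \phi\not\equiv0,\qquad \phi=0\text{ on }[1,\infty),\qquad \phi^{(i)}(\nu)=O(\nu^{3/2-i})\ \text{ as }\nu\to0.
\]
The first order effect of the perturbation $\pm\phi$ is $\pm\ell_0$. It is confined to $t>1$, where the sign is still hidden. The following lemma shows that the second order effect favors the adversary.

\begin{lemma}\label{lem:gain}
$Q[\phi]$ is admissible, and $\displaystyle\int_0^\infty\frac{Q[\phi](t)}{t^3}\,dt=-\frac18\int_0^\infty\frac{\phi(t)^2}{t^3}\,dt<0$.
\end{lemma}
\begin{proof}
Admissibility follows from the listed properties of $\phi$. Put $\tilde\phi(t)=\phi(t/2)$ and $d=\phi-\tilde\phi$, so that $Q[\phi]=d^2/2-t\tilde\phi'd$. By~\eqref{eq:Lprime} we have $t\tilde\phi'=d-\ell_0'$. The supports of $\phi$ and $\ell_0'$ are disjoint, so $t\tilde\phi'\phi=d\phi$. Hence
\[
Q[\phi]=\frac{d^2}{2}-d\phi+t\tilde\phi\tilde\phi'=\frac{\tilde\phi^2-\phi^2}{2}+t\tilde\phi\tilde\phi' .
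\]
Let $J=\int\phi^2t^{-3}\,dt$. Then $\int\tilde\phi^2t^{-3}\,dt=J/4$, and integration by parts gives $\int\tilde\phi\tilde\phi't^{-2}\,dt=J/4$. The total is $(J/4-J)/2+J/4=-J/8$.
\end{proof}

We spend this gain on moving the profile across $1$. Let $e$ be a positive admissible function that is a multiple of $t^{5/2}$ on $(0,1]$. By Lemma~\ref{lem:gain}, we can scale $e$ so that $f=-Q[\phi]-e$ has $\int f t^{-3}\,dt>0$. The solution $\Gamma$ of Lemma~\ref{lem:linear} for this $f$ then has $\gamma_0<0$. Put $\eta=-\gamma_0/2>0$ and $\psi(\nu)=\Gamma(\nu)+\eta\nu$. Then
\[
L\psi=-Q[\phi]-e,\qquad \psi'=\eta\text{ on }[1,\infty),\qquad \psi'(\nu)=-\eta+O(\nu^{1/2})\ \text{ as }\nu\to0,
\]
and $\nu\psi''(\nu)$ is bounded. For small $\delta>0$ we define
\[
g^0_\pm=1\pm\delta\phi'+\delta^2\psi' .
\]

\begin{lemma}\label{lem:fork}
If $\delta$ is small enough, the profiles $g^0_\pm$ satisfy $\pi(t)\le\pm\delta\ell_0(t)-\eta^2\delta^4t^2/32$ for all $t>0$.
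\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:taylor} to $\pm\delta\phi+\delta^2\psi$. We have $\beta=O(\delta\sqrt t+\delta^2)$ for $t\le4$ and $\beta=O(\delta^2)$ for $t>4$. The mixed terms of the quadratic form $Q$ are $O(\delta^3t^{5/2})$ for $t\le4$ and vanish for $t>4$. On $(0,4]$ we have $t^{5/2}=O(e(t))$. Using $L\psi+Q[\phi]=-e$, we obtain uniformly in $t$
\[
\pi(t)=\pm\delta\ell_0(t)-\delta^2e(t)+\delta^4Q[\psi](t)+O\big(\delta^3e(t)+\delta^6t^2\big).
\]
The function $Q[\psi](t)/t^2$ is bounded and tends to $-\eta^2/8$ both as $t\to0$ and as $t\to\infty$. So it is at most $-\eta^2/16$ outside some compact interval of $(0,\infty)$. On that interval, $e(t)/t^2$ is bounded below by a positive constant. The claim follows in both ranges.
\end{proof}

\subsubsection{Attaching the ends}

\begin{proof}[Proof of Proposition~\ref{prop:profiles}]
The functions $g^0_\pm-1$ and $\nu(g^0_\pm)'$ are $O(\delta)$, uniformly in $\nu$. By treating $\nu\ge S/2$ and $\nu<S/2$ separately, we get $|g^0_\pm(\nu)-g^0_\pm(S)|=O(\delta|\nu-S|/S)$. Fix $\delta$ so small that Lemma~\ref{lem:fork} holds, that $\ell=\delta\ell_0$ has $|\ell''|\le1$, and that for all $\nu,S>0$
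\[
|g^0_\pm(\nu)-1|\le\frac1{72},\qquad |g^0_\pm(\nu)-g^0_\pm(S)|\le\frac{|\nu-S|}{20S}.
\]
Let $B$ be a non-decreasing $1$-Lipschitz function on $\mathbb R$ that equals $-\frac78$ on $(-\infty,-2]$, equals $0$ on $[-1,1]$, and equals $5$ on $[6,\infty)$. For a small $\kappa\in(0,1)$, put
\[
b(\nu)=B(\kappa\ln\nu),\qquad g^1_\pm=g^0_\pm+b,\qquad t_0=\exp(-2/\kappa).
\]
For a small $\nu_0<t_0$, let $g_\pm=g^1_\pm$ on $[\nu_0,\infty)$ and $g_\pm=0$ on $(0,\nu_0)$. Properties (P1)--(P3) are immediate, since $b$ is non-decreasing. We choose $\kappa$, $\nu_0$ and $\eps$, in this order, to obtain (P4).

The value $\pi(t)/t^2$ depends only on the function $v\mapsto g(tv)$ on $(0,1)$. It is $5$-Lipschitz in this function with respect to the $L^1$ norm. Indeed, $A(t)/t^2$ is $1$-Lipschitz. So is $\sigma(t)/t\in[0,1]$, because it is the zero of the function $r\mapsto r-\int_r^1g(tv)\,dv$, which has slope at least $1$. We also have
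\[
\int_0^1|b(tv)-b(t)|\,dv\le\kappa\int_0^1|\ln v|\,dv=\kappa .
\]

If $|\ln t|\le1/\kappa$, then $b(t)=0$. So $\pi(t)/t^2$ differs by at most $5\kappa$ between $g^1_\pm$ and $g^0_\pm$, and Lemma~\ref{lem:fork} applies to the latter. If $|\ln t|>1/\kappa$, then $\ell(t)=0$, and $v\mapsto g^1_\pm(tv)$ is close in $L^1$ to a constant $c\in[\frac19,7]$. This constant is $1+\delta^2\eta+b(t)$ for large $t$ and $1-\delta^2\eta+b(t)$ for small $t$. The distance tends to $0$ with $\kappa$, uniformly in these $t$. In both cases $|c-1|\ge\delta^2\eta$, so~\eqref{eq:const} is negative and bounded away from $0$. Hence for small $\kappa$ there is $c_1>0$ such that $g^1_\pm$ satisfies $\pi(t)\le\pm\ell(t)-2c_1t^2$ for all $t>0$.

For $t\ge t_0$, passing from $g^1_\pm$ to $g_\pm$ changes $\pi(t)/t^2$ by at most $35\nu_0/t_0$. We choose $\nu_0$ so that this is at most $c_1$. As $\sigma(t)\le t$, property (P4) then holds for $t\ge t_0$ with $\eps=\min\{2c_1,\frac12\}$.

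For $t<t_0$ we have $\ell(t)=0$ and $g_\pm\le\frac15$ on $(0,t)$. Put $G(\nu)=\int_0^\nu g_\pm$, so that $\nu\ge5G(\nu)$ on this range and $\sigma(t)\le G(t)$. Then
\[
A(t)\ge5\int_0^tGG'=\frac52\,G(t)^2\ge\frac52\,\sigma(t)^2,
\]
which gives (P4) in this range too.
\end{proof}

\section{Conclusion}

We have shown that the optimal deterministic competitive ratio for non-clairvoyant scheduling with restarts on a single machine is greater than $5$ and less than $5.285$. In particular, no $b$-scaling algorithm is optimal. The main open question is the exact value. Our lower bound uses a single small perturbation, and repeated or larger ones might give a visibly better constant. On the algorithmic side, \conv chooses the growth of its limits from the current length of the queue alone, and a rule with longer memory might do better. It is also open whether the bound $5.285$ extends to weighted jobs on parallel machines, where a limit may not be known in time, and to jobs with release dates.

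\end{document}
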